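\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\hu}{\hat{u}}

\begin{document}

\begin{center}
{\bf\large Open $SL(2,\CC)$ spin chain in arbitrary unitary representations:\\[4pt]
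orthogonality, completeness and the integrality criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study the $B$-element of the monodromy matrix of the open $SL(2,\CC)$ spin chain. The length and the inhomogeneities are arbitrary, and each site carries any representation of the principal or complementary series. For the standard two-parameter $K$-matrix we prove that $B(u)$ has a spectral decomposition if and only if the parameters satisfy explicit integrality conditions. When they hold, we construct the eigenfunctions by a Mellin--Barnes recursion and prove that they define a unitary transform. When they fail, one coefficient of $B(u)$ has no normal extension, even in a larger Hilbert space. Unitarity is also proved for the remaining, triangular $K$-matrices, including the identity matrix.
\end{abstract}

\tableofcontents

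\section{Introduction}

Separation of variables in a spin chain starts from the eigenfunctions of the element $B(u)$ of the monodromy matrix. For the closed $SL(2,\CC)$ chain they were found in \cite{DKM}. Manashov \cite{M} proved that they define a unitary transform for inhomogeneous chains in the principal series.

For the open chain \cite{S} with a boundary $K$-matrix, Antonenko, Belousov, Derkachov and Valinevich \cite{ABDV} established orthogonality and completeness for one site. Antonenko, Derkachov and Valinevich \cite{ADV} extended these relations to homogeneous chains of any length, and the resulting basis was applied to the transfer matrix in \cite{KA}. These works use the principal series and a diagonalizable $K$-matrix, and they assume that the boundary parameter is quantized. For $K=1$ orthogonal eigenfunctions were constructed in \cite{DMV}; as noted in \cite{ADV}, their completeness was not proved there.

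Here we allow all infinite-dimensional irreducible unitary representations, different at different sites, together with arbitrary inhomogeneities and all values of the boundary parameters. For the $K$-matrix of \cite{ABDV} we determine exactly when a spectral decomposition exists (Theorem~\ref{th:crit}) and give the Plancherel formula in every such case (Theorem~\ref{th:main}). In particular, the quantization assumption of \cite{ABDV,ADV} cannot be removed. Theorem~\ref{th:tri} treats the other $K$-matrices.

Several tools come from earlier work. The Mellin--Barnes recursion is modelled on the Toda chain \cite{KL,IS}, and its kernels appear for the present model in \cite{DMV,M,ADV}. The use of Gustafson integrals in completeness proofs is taken from \cite{DKoM,M,ABDV,ADV}. The obstruction to a spectral decomposition is the holonomy effect of Nelson \cite{Ne}, which Reeh \cite{R} found for the Aharonov--Bohm momenta. For one hypergeometric operator with real parameters, a different obstruction was found in \cite{MN}.

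\section{Open $SL(2,\CC)$ spin chain}

Parameters and spectral variables come in pairs
\[
(a,\bar a)=\Bigl(\frac m2+t,\,-\frac m2+t\Bigr),\qquad m\in\mathbb R,\quad t\in\CC,
\]
of which only the first entry is displayed. Complex conjugation is denoted by $a^*$. We call $m$ the \emph{label} of the pair, $m \bmod \ZZ$ its \emph{class}, and $\hgt a=\Re t$ its \emph{height}. A number added to a pair is added to both entries, and $e=(1,0)$. We put
\[
[z]^a=|z|^{2t}\mathrm{e}^{\ii m\arg z},\qquad \bG(a)=\frac{\Gamma(a)}{\Gamma(1-\bar a)},\qquad \langle a\rangle=1+|a| .
\]
If $m\notin\ZZ$, a value of $\arg z$ is fixed once and for all. The function $\bG$ is used only for pairs of class $0$, and its properties are listed in Appendix~\ref{app}. We abbreviate $\bG(a\pm b)=\bG(a+b)\bG(a-b)$. Capital letters $X,Y,\dots$ denote the sums $\sum x_i$, $\sum y_j,\dots$

Let $\Lambda_\sigma$ be the set of pairs of class $\sigma$ and height $0$. On this set $\bar y=-y^*$. Integration over $\Lambda_\sigma$, or over its translate of a given height, is
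\[
\int\D y=\sum_{m\in\sigma+\ZZ}\int\frac{\dd t}{2\pi\ii}.
\]
A function of a pair is \emph{holomorphic} if it is holomorphic in $t$ for each label. It is \emph{rapidly decreasing} if its product with any power of $\langle y\rangle$ is bounded, locally uniformly in the heights and in the parameters.

For a pair $s$ with $2(s-\bar s)\in\ZZ$, let $V_s^\infty$ consist of the smooth functions $f$ on $\CC$ such that $[z]^{-2s}f(1/z)$ is smooth at $0$. The group $SL(2,\CC)$ acts on this space with the generators
\[
S=z\partial_z+s,\qquad S_-=-\partial_z,\qquad S_+=z^2\partial_z+2sz
\]
and their antiholomorphic copies. The infinite-dimensional irreducible unitary representations are the completions of $V_s^\infty$ in two cases \cite[Ch.~III]{GGV}:
\begin{align*}
&\text{principal series:}&& \hgt s=\tfrac12,&&\|f\|^2=\mathrm{const}\int\dd^2z\,|f(z)|^2,\\
&\text{complementary series:}&& \tfrac12<s=\bar s<1,&&\|f\|^2=\mathrm{const}\iint\dd^2z\,\dd^2w\,\frac{f(z)^*f(w)}{|z-w|^{4-4s}} .
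\end{align*}
The positive constants are fixed in Lemma~\ref{lem:site}. In both cases $S^\dagger=-\bar S$ and $S_\pm^\dagger=-\bar S_\pm$.

To the site $k$ we attach any such representation, with spin $s_k$, and an inhomogeneity $\xi_k\in\CC$, $\bar\xi_k=-\xi_k^*$. Let $\cH$ be the Hilbert tensor product and $\cH^\infty$ its space of smooth vectors, which is the completed tensor product of the $V_{s_k}^\infty$. With $\hu=u-\frac12$ and arbitrary $\alpha,\gamma\in\CC$ put
\begin{equation}\label{K}
L(u)=\begin{pmatrix}u+S&S_-\\S_+&u-S\end{pmatrix},\qquad
K(u)=\begin{pmatrix}\ii\alpha&\hu\\ \gamma^2\hu&\ii\alpha\end{pmatrix}.
\end{equation}
We number the sites towards the boundary, so that the monodromy matrix is
\[
T(u)=L_1(u+\xi_1)\cdots L_n(u+\xi_n)\,K(u)\,L_n(u-\xi_n)\cdots L_1(u-\xi_1).
\]
Its upper right entry is $B(u)$. The operator $\bar B(\bar u)$ is built in the same way from the antiholomorphic data, with $\bar\alpha=\alpha^*$ and $\bar\gamma=\gamma^*$. All coefficients of $B$ and $\bar B$ commute on $\cH^\infty$ \cite{S}.

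Let $(\sA_k(u),\sB_k(u))$ be the first row of $L_1(u+\xi_1)\cdots L_k(u+\xi_k)$, and write $\sA=\sA_n$, $\sB=\sB_n$. Since $L(u-\xi)$ is minus the adjugate matrix of $L(-u+\xi)$, for any matrix $K$ we have
\begin{multline}\label{BAB}
(-1)^nB(u)=K_{12}\sA(u)\sA(-u)-K_{11}\sA(u)\sB(-u)\\+K_{22}\sB(u)\sA(-u)-K_{21}\sB(u)\sB(-u).
\end{multline}
The adjoints of $\sA(u)$ and $\sB(u)$ are $(-1)^n\bar\sA(-u^*)$ and $(-1)^n\bar\sB(-u^*)$, so $B(u)^\dagger=\bar B(u^*)$ on $\cH^\infty$. For the matrix \eqref{K} formula \eqref{BAB} gives $B(u)=u^{2n+1}-\frac12u^{2n}-Hu^{2n-1}+\dots$, where
\begin{equation}\label{H}
H=\sum_k\bigl(S^{(k)}+\xi_k\bigr)^2-2\sum_{j<k}S_-^{(j)}S_+^{(k)}-\gamma^2P^2-2\ii\alpha P,\qquad P=\sum_kS_-^{(k)} .
\end{equation}

\subsection{Integrality criterion}

Let $\sigma_k\in\mathbb R/\ZZ$ be the class of $s_k+\xi_k$. For $\gamma\ne0$ define the pair
\[
g=\frac12+\frac{\ii\alpha}{\gamma},\qquad \bar g=1-g^*,
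\]
which has height $\frac12$. The \emph{integrality conditions} are
\begin{equation}\label{I}
\begin{aligned}
&\sigma_1=\dots=\sigma_n=:\sigma,\\
&\sigma\in\{0,\tfrac12\}&&\text{if }(\alpha,\gamma)\neq(0,0),\\
&g-\bar g\in\sigma+\ZZ&&\text{if }\gamma\ne0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{th:crit}
For the $K$-matrix \eqref{K} the following are equivalent.
\begin{itemize}
\item[(a)] The conditions \eqref{I} hold.
\item[(b)] A unitary map of $\cH$ onto some $\mathrm L^2$ space turns all coefficients of $B(u)$ and $\bar B(\bar u)$, acting on $\cH^\infty$, into multiplication operators.
\item[(c)] The operator $H$ on $\cH^\infty$ has a normal extension in some Hilbert space containing $\cH$.
\end{itemize}
\end{theorem}

The implication (b)$\Rightarrow$(c) is clear, and (c)$\Rightarrow$(a) is proved in Section~\ref{sec:nec}. The next theorem is an explicit form of (a)$\Rightarrow$(b).

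\subsection{Eigenfunctions for $n$ sites}

Assume \eqref{I}. On $\Lambda_\sigma^k$ consider the weights
\[
\mu_k(y)=\frac1{k!}\prod_{j<l}(y_j-y_l)(\bar y_l-\bar y_j),\qquad
\nu_k(x)=\frac{2^k}{k!}\prod_i|x_i|^2\prod_{i<l}|x_i^2-x_l^2|^2 .
\]
Let $\cH_k\subset \mathrm L^2(\mu_k\D y)$ be the space of symmetric functions. For $\sigma\in\{0,\frac12\}$ let $\cH_k^{BC}\subset\mathrm L^2(\nu_k\D x)$ be the space of functions invariant under permutations and sign changes.

Put $a_k=s_k-\xi_k$ and $b_k=1-s_k-\xi_k$. Both pairs have class $-\sigma$. For $f=f_1\otimes\dots\otimes f_n$ define
\begin{equation}\label{phi}
\varphi_k(v)=\frac{1}{\bG(a_k+v)}\int\frac{\dd^2z}{\pi}\,[z-\gamma]^{-b_k-v}f_k(z).
\end{equation}
Starting from $F_0=1$, define the functions of $x=(x_1,\dots,x_k)$
\begin{multline}\label{rec}
F_k(x)=[-1]^{(k-1)X}\prod_{i=1}^k\bG(a_k+x_i)\bG(b_k+x_i)\\
\times\int\D y\;\mu_{k-1}(y)\,[-1]^Y\prod_{i=1}^k\prod_{j=1}^{k-1}\bG(x_i-y_j)\;F_{k-1}(y)\,\varphi_k(X-Y).
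\end{multline}
The boundary enters through the multiplier
\[
\beta(y)=[2\gamma]^Y\prod_j\bG(g+y_j)\quad(\gamma\neq0),\qquad \beta(y)=[2\ii\alpha]^Y\quad(\gamma=0,\ \alpha\neq0)
\]
and the operator
\begin{equation}\label{G}
(\cG_k\phi)(x)=\int\D y\;\mu_k(y)\,[-1]^Y\,\frac{\prod_{i,j=1}^k\bG(\pm x_i-y_j)}{\prod_{j<l}\bG(-y_j-y_l)}\;\phi(y).
\end{equation}
In \eqref{rec} and \eqref{G} the contours are $\hgt y_j=-\varepsilon$ with small $\varepsilon>0$.

\begin{theorem}\label{th:main}
Let \eqref{I} hold and $(\alpha,\gamma)\ne(0,0)$. Then $\cW f=\cG_n(\beta F_n)$ extends to a unitary operator $\cW\colon\cH\to\cH_n^{BC}$. For each $x\in\Lambda_\sigma^n$ the functional $f\mapsto\cW f(x)$ is continuous on $\cH^\infty$, and for $f\in\cH^\infty$
\begin{equation}\label{eig}
\cW B(u)f=\Bigl(u-\frac12\Bigr)\prod_{i=1}^n(u^2-x_i^2)\,\cW f,\qquad
\cW \bar B(\bar u)f=\Bigl(\bar u-\frac12\Bigr)\prod_{i=1}^n(\bar u^2-\bar x_i^2)\,\cW f .
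\end{equation}
If $\alpha=\gamma=0$, the same holds with $\cW f=F_n$ and with $\cH_n$ in place of $\cH_n^{BC}$.
\end{theorem}

The eigenfunctions $\Psi_x$ are defined by $\cW f(x)=\langle\Psi_x|f\rangle$. They are complete because $\cW$ is an isometry, and orthogonal because $\cW$ is onto. For $(\alpha,\gamma)\neq(0,0)$ the spectrum is simple and purely continuous. The Plancherel measure depends on the parameters only through $\sigma$; in particular, the complementary series produces no bound states. The equations \eqref{eig} are derived in Section~\ref{sec:eig}, and unitarity in Section~\ref{sec:unit}.

\subsection{Triangular $K$-matrices}

The numerical solutions of the reflection equation are, up to a scalar factor, the matrices $\ii\alpha+\hu\,\mathsf k$ with $\mathsf k$ traceless. A common translation of the variables $z_k$ is unitary. It conjugates every $L_k$ by a lower triangular unipotent matrix, and such a conjugation does not affect the upper right entry of $T(u)$. In this way every $K$ with $\mathsf k_{12}\ne0$ reduces to a multiple of \eqref{K}, and every other $K$ reduces to
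\begin{equation}\label{Ktri}
K(u)=\begin{pmatrix}\ii\alpha+\gamma\hu&0\\ \kappa\hu&\ii\alpha-\gamma\hu\end{pmatrix},\qquad\gamma\kappa=0,\qquad\bar\kappa=\kappa^* .
\end{equation}
Below $\mathrm L^2(\CC^\times)$ is taken with the measure $\dd^2p/(\pi|p|^2)$.

\begin{theorem}\label{th:tri}
Let $K$ be the matrix \eqref{Ktri} and let \eqref{I} hold. If $(\alpha,\gamma)\ne(0,0)$, there is a unitary operator $\cH\to\cH_{n-1}^{BC}\otimes\mathrm L^2(\CC^\times)$ which turns $B(u)$, acting on $\cH^\infty$, into multiplication by
\[
\Bigl(u-\frac12\Bigr)\,p\,(1+\kappa'p)\prod_{i=1}^{n-1}(u^2-x_i^2).
\]
Here $\kappa'=0$ if $\kappa=0$, and $\kappa'=\kappa/(2\ii\alpha)^2$ otherwise. If $\alpha=\gamma=0$, there is a unitary operator $\cH\to\cH_{n-1}\otimes\mathrm L^2(\CC^\times)$ which turns $\sB(u)$ into $p\prod_i(u+x_i)$ and $B(u)$ into $\kappa\hu p^2\prod_i(u^2-x_i^2)$. In both cases $\bar B(u^*)$ becomes the complex conjugate multiplier.
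\end{theorem}

The proof is in Section~\ref{sec:tri}. The first case includes $K=1$. The second extends unitarity of the separation of variables for the closed chain to the complementary series. We do not claim that \eqref{I} is necessary for the matrices \eqref{Ktri}, and we do not address the uniqueness of the commuting normal extensions.

\section{Eigenfunctions}\label{sec:eig}

After the translation $z_k\to z_k+\gamma$ the factor $[z-\gamma]$ in \eqref{phi} becomes $[z]$, and \eqref{K} becomes the case $\kappa_+=1$, $\kappa_-=0$ of
\begin{equation}\label{Kgen}
K(u)=\begin{pmatrix}\ii\alpha+\gamma\hu&\kappa_+\hu\\ \kappa_-\hu&\ii\alpha-\gamma\hu\end{pmatrix}.
\end{equation}
We work in these coordinates until the end of Section~\ref{sec:tri}.

The eigenvalue equations follow from contour shifts. At the unitary values of the parameters such shifts may meet poles, so we first deform the parameters. Keep the labels of $s_k$, $\xi_k$ fixed and let their continuous parts $t$ vary. Let $M$ be the largest of the heights of all $a_k,b_k$. Choose $0<\rho<1/(8n)$ so small that the given parameters lie in the convex domain
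\[
\cP=\bigl\{\hgt a_k>\rho,\ \ \hgt b_k>\rho,\ \ \hgt s_k>\tfrac14\ \text{ for all }k,\quad M<1-n\rho\bigr\}.
\]
The open subset $\cP_0=\{M<\frac12-n\rho\}$ is not empty: it contains the points with $\hgt s_k=\frac12$, $\hgt\xi_k=\frac14$. Multiplication by $(1+|z|^2)^{-2\lambda}$ identifies $V_s^\infty$ with $V^\infty_{s+\lambda}$. Hence every smooth vector belongs to a holomorphic family over $\cP$, and the generators preserve such families. Below all $f_k$ are holomorphic families. We write $\varphi[f]$ and $F_k[f]$ to show the dependence on the vector.

\subsection{One site}

We omit the index $k$.

\begin{lemma}\label{lem:site}
The function $\varphi=\varphi[f]$ is holomorphic in $v$ and in the parameters for $\hgt v<1-M$, and it is rapidly decreasing there. It satisfies
\begin{equation}\label{site}
\varphi[(S+\xi)f]=v\varphi(v),\quad \varphi[S_+f]=\varphi(v-e),\quad \varphi[S_-f]=-(v+a)(v+b)\varphi(v+e).
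\end{equation}
For a unitary representation, with a suitable normalization of the scalar product, $f\mapsto\varphi$ extends to a unitary operator onto $\mathrm L^2(\Lambda_\sigma)$.
\end{lemma}

\begin{proof}
The integral in \eqref{phi} converges for $-\hgt a<\hgt v<1-\hgt b$. The factor $1/\bG(a+v)$ is holomorphic and polynomially bounded for $\hgt v<1-\hgt a$. These conditions define a strip of width $\min(1,2\hgt s)>\frac12$. In this strip integration by parts and $\bG(a+e)=a\bG(a)$ give \eqref{site}. A shift by $e$ changes the height by $\frac12$, so the second relation continues $\varphi$ to all smaller heights. Iterating the first relation gives the rapid decrease.

For the principal series $|\bG(a+v)|=1$ on $\Lambda_\sigma$, and the last claim is the Plancherel theorem on $\CC^\times$. For the complementary series put $w=v-\xi\in\Lambda_0$. By the beta integral \eqref{beta}, convolution with $|z|^{4s-4}$ maps $[z]^{w-s}$ to
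\[
\frac{\pi\,[z]^{w+s-1}}{\bG(2-2s)\,|\bG(s+w)|^2}.
\]
Mellin inversion now shows that $\|f\|^2$ is a positive multiple of $\int\D v\,|\varphi(v)|^2$. The functions $f\in C_c^\infty(\CC^\times)$ already have a dense image.
\end{proof}

\subsection{Mellin--Barnes recursion}

Let $\tau_j$ be the shift $y_j\to y_j+e$. Put
\[
\omega_y(u)=\prod_j(u+y_j),\qquad
\ell_j(u;y)=\prod_{l\ne j}\frac{u+y_l}{y_l-y_j},\qquad
\varpi_j(u;y)=\prod_{l\ne j}\frac{y_l^2-u^2}{y_l-y_j}.
\]
The products $\mu\,\ell_j$ and $\mu\,\varpi_j$ are polynomials that do not contain the first entry $y_j$, although they contain $\bar y_j$. By Cauchy's theorem,
\begin{equation}\label{shift}
\int\D y\;\mu\,\ell_j\;Q\;\tau_j\phi=\int\D y\;\mu\,\ell_j\;(\tau_j^{-1}Q)\;\phi,
\end{equation}
and likewise with $\varpi_j$. This holds whenever $(\tau_j^{-1}Q)\phi$ is holomorphic and rapidly decreasing for $-\varepsilon\le\hgt y_j\le\frac12-\varepsilon$, the other heights being $-\varepsilon$. For $k$ variables $x_i$ and $k-1$ variables $y_j$, Lagrange interpolation gives
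\begin{equation}\label{lagr}
\sum_j\ell_j(u;y)\,\omega_x(-y_j)=\omega_x(u)-(u+X-Y)\,\omega_y(u).
\end{equation}

\begin{proposition}\label{pr:bulk}
The function $F_k$ is symmetric, holomorphic in $x$ and in the parameters, and rapidly decreasing in the domain
\[
\Omega_k=\Bigl\{\hgt x_i>-\rho\ \text{ for all }i,\quad \sum_i(\hgt x_i+\rho)<1-M\Bigr\}\supset\Lambda_\sigma^k .
\]
In this domain
\begin{equation}\label{Arel}
F_k[\sA_k(u)f]=\omega_x(u)\,F_k[f].
\end{equation}
For parameters in $\cP_0$ and $-\rho<\hgt x_i\le0$ we also have
\begin{equation}\label{Brel}
F_k[\sB_k(u)f]=-\sum_i\ell_i(u;x)\,\tau_iF_k[f].
\end{equation}
\end{proposition}

\begin{proof}
We use induction, starting from $\sA_0=1$, $\sB_0=0$. For $x\in\Omega_k$ take $0<\varepsilon<\rho$ with $\hgt x_i>-\varepsilon$. On the contour of \eqref{rec} we have $y\in\Omega_{k-1}$, and $v=X-Y$ has height less than $1-M$. So $F_k$ is holomorphic and does not depend on $\varepsilon$. By \eqref{bound} it grows at most polynomially, with an exponent independent of $f$.

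Let the parameters lie in $\cP_0$ and let $\hgt x_i\le0$. Then $F_{k-1}$ and $\varphi_k$ remain holomorphic when one height is increased by $\frac12$, so \eqref{shift} applies. Under $\tau_j^{-1}$ the kernel $[-1]^Y\prod\bG(x_i-y_j)$ is multiplied by $-\omega_x(-y_j)$, and $v$ becomes $v+e$. Write $a=a_k$, $b=b_k$. The generators of the site $k$ enter through
\[
\sA_k=\sA_{k-1}\,(u+S+\xi_k)+\sB_{k-1}S_+,\qquad
\sB_k=\sA_{k-1}S_-+\sB_{k-1}\,\bigl(u+1-a-b-(S+\xi_k)\bigr).
\]
Apply the induction hypothesis, \eqref{site} and \eqref{shift}. The operator $\sA_k(u)$ multiplies the integrand of \eqref{rec} by
\[
(u+v)\,\omega_y(u)+\sum_j\ell_j(u;y)\,\omega_x(-y_j)=\omega_x(u),
\]
which is \eqref{Arel}. The operator $\sB_k(u)$ replaces $\varphi_k(v)$ by $\varphi_k(v+e)$ and multiplies the integrand by
\[
-(v+a)(v+b)\,\omega_y(u)+(u-a-b-v)\sum_j\ell_j(u;y)\,\omega_x(-y_j).
\]
This polynomial in $u$ has degree at most $k-1$. By \eqref{lagr} it equals
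\[
(u-a-b-v)\,\omega_x(u)-(u-a)(u-b)\,\omega_y(u).
\]
Its value at $u=-x_i$ is $-(-1)^{k-1}(x_i+a)(x_i+b)\prod_j(x_i-y_j)$. This is minus the factor that the prefactor and the kernel of \eqref{rec} acquire under $x_i\to x_i+e$. Interpolation at the points $u=-x_i$ gives \eqref{Brel}.

Both sides of \eqref{Arel} are holomorphic on a convex set of $x$ and parameters, so \eqref{Arel} holds on the whole set. Consequently the product of $F_k[f]$ with any symmetric polynomial in $x_1,\dots,x_k$ is a finite sum of functions $F_k[f']$. All these obey a polynomial bound with the same exponent. Hence $F_k[f]$ is rapidly decreasing.
\end{proof}

\subsection{Boundary}

Put $c(y)=2\ii\alpha+\gamma(2y+1)$, so that $\tau_j\beta=c(y_j)\beta$. On $\cP_0$ Proposition~\ref{pr:bulk} gives
\begin{align*}
F_n[\sA(u)\sB(-u)f]&=-\sum_j(u+y_j)\,\varpi_j\,\tau_jF_n[f],\\
F_n[\sB(u)\sA(-u)f]&=-\sum_j(y_j+1-u)\,\varpi_j\,\tau_jF_n[f].
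\end{align*}
We have $(\ii\alpha+\gamma\hu)(u+y)-(\ii\alpha-\gamma\hu)(y+1-u)=\hu\,c(y)$. Therefore \eqref{BAB} with the matrix \eqref{Kgen} becomes
\begin{multline}\label{Bdiff}
(-1)^n\hu^{-1}\beta F_n[B(u)f]=\Bigl(\kappa_+\prod_j(y_j^2-u^2)+\sum_j\varpi_j\tau_j\Bigr)\beta F_n[f]\\-\kappa_-\,\beta F_n[\sB(u)\sB(-u)f].
\end{multline}

\begin{lemma}\label{lem:G}
Let $0<\varepsilon<\frac14$, and put
\[
\mathsf D_k(u)=(-1)^k\Bigl(\prod_{j=1}^k(y_j^2-u^2)+\sum_{j=1}^k\varpi_j(u;y)\tau_j\Bigr).
\]
Let $\phi$ be holomorphic and rapidly decreasing when one variable has height in $[-\varepsilon,\frac12-\varepsilon]$ and the others have height $-\varepsilon$. Then $\cG_k\mathsf D_k(u)\phi=\prod_i(u^2-x_i^2)\,\cG_k\phi$ on $\Lambda_\sigma^k$.
\end{lemma}

\begin{proof}
During the shift \eqref{shift} the arguments of the gamma functions in the numerator of \eqref{G} keep positive height. Those in the denominator keep height less than $1$. So no pole is crossed. Under $\tau_j^{-1}$ the kernel is multiplied by $-\prod_i(y_j^2-x_i^2)/\prod_{l\neq j}(-y_j-y_l)$. Thus $\mathsf D_k(u)$ multiplies the integrand by
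\[
\prod_j(u^2-y_j^2)+\sum_j\prod_{l\ne j}\frac{u^2-y_l^2}{y_j^2-y_l^2}\,\prod_i(y_j^2-x_i^2)=\prod_i(u^2-x_i^2).\qedhere
\]
\end{proof}

For $\kappa_+=1$, $\kappa_-=0$, formula \eqref{Bdiff} and Lemma~\ref{lem:G} give the first equation in \eqref{eig} on $\cP_0$. Both of its sides are holomorphic on $\cP$, so it holds at the given parameters. For $\alpha=\gamma=0$ it follows directly from \eqref{BAB} and \eqref{Arel}. Each estimate above involves finitely many seminorms of the $f_k$. Hence $f\mapsto\cW f(x)$ extends continuously to $\cH^\infty$, and the equation extends with it.

\section{Orthogonality and completeness}\label{sec:unit}

A \emph{test function} is a function that is holomorphic and rapidly decreasing when all heights are close to $0$, and symmetric in the variables $y_j$. Test functions are dense in all our spaces, because they include symmetrized products of Gaussians $\mathrm e^{t^2+\lambda t}$ supported on one label. For a test function of $y_1,\dots,y_{k-1}$ and $X$ put
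\[
(\cK_k\phi)(x)=\int_{\hgt y_j=-\varepsilon}\D y\;\mu_{k-1}(y)\prod_{i=1}^k\prod_{j=1}^{k-1}\bG(x_i-y_j)\;\phi(y,X).
\]

\begin{proposition}\label{pr:unit}
The operator $\cK_k$ extends to a unitary operator $\cH_{k-1}\otimes\mathrm L^2(\Lambda_{k\sigma})\to\cH_k$. If $\sigma\in\{0,\frac12\}$, then $\cG_k$ extends to a unitary operator $\cH_k\to\cH_k^{BC}$.
\end{proposition}

The operator $\cK_1$ is the identity. We assume that $\cK_r$ is unitary and prove that $\cK_{r+1}$ and $\cG_r$ are unitary. In statements about the operators $\cK$ we may take $\sigma=0$, after translating all $x_i,y_j$ by a fixed element of $\Lambda_\sigma$.

We write $\phi^\sharp$ for the holomorphic continuation of $\phi^*$ from height $0$. By \eqref{gamma}, $\bG(x-y)^\sharp=[-1]^{x-y}\bG(y-x)$. The symbol $\doteq$ means equality after $\phi$ and $\phi'$ are multiplied by fixed unimodular functions of the labels. These functions do not depend on the continuous parts of the parameters.

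\subsection{An auxiliary form}

For a test function $\phi\in\cH_r$, a point $\eta=(\eta_1,\dots,\eta_{r-1})$ and $p\in\CC^\times$ put
\begin{equation}\label{tilde}
\tilde\phi(\eta,p)=\int_{\hgt y_j=-\varepsilon}\D y\;\mu_r(y)\,[p]^{-Y}\prod_{l,j}\bG(\eta_l-y_j)\;\phi(y).
\end{equation}
Pair $\phi$ with $\cK_r(\psi(\eta)\chi(Y))$, where $\psi$ is a test function and $\chi$ is the Mellin transform of an element of $C_c^\infty(\CC^\times)$. Move both contours by $-\varepsilon$ and change the order of integration. This shows that $\tilde\phi$ is obtained from $\phi$ by four unitary operations: multiplication by $[-1]^{(r-1)Y}$, the operator $\cK_r^\dagger$, the inverse Mellin transform in $Y$, and multiplication by $[-1]^{r\sum\eta_l}$. So $\phi\mapsto\tilde\phi$ extends to a unitary operator $\cH_r\to\cH_{r-1}\otimes\mathrm L^2(\CC^\times)$. Moreover $\cK_r$ commutes with functions of $Y$, and $\langle Y\rangle^{-4}$ is integrable. The Cauchy--Schwarz inequality therefore gives
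\begin{equation}\label{sup}
\sup_p\|\tilde\phi(\cdot,p)\|\le C\,\|\langle Y\rangle^2\phi\|.
\end{equation}

Let $c$ be a pair of class $0$ with $0<\hgt c<1$. For $2r\varepsilon<1-\hgt c$ define
\[
V_c(\phi',\phi)=\int\limits_{\hgt y'_j=\varepsilon}\!\D y'\!\int\limits_{\hgt y_j=-\varepsilon}\!\D y\;\mu_r(y')\mu_r(y)\,\phi'^\sharp(y')\,\phi(y)\,\frac{\bG(c)\prod_{j,l}\bG(y'_j-y_l)}{\bG(c+Y'-Y)} .
\]
We claim that
\begin{equation}\label{V}
V_c(\phi',\phi)\doteq\int\frac{\dd^2p}{\pi|p|^2}\,[1+p]^{c-1}\,\bigl\langle\tilde\phi'(\cdot,p)\big|\tilde\phi(\cdot,p)\bigr\rangle .
\end{equation}
Indeed, substitute \eqref{tilde} on the right. The resulting multiple integral converges absolutely. Conjugation produces the sign $[-1]^{r\sum\eta_l}$, so the $\eta$-integral is \eqref{GA} with $N=r-1$. It equals $\prod\bG(y'_j-y_l)/\bG(Y'-Y)$. By \eqref{beta} the $p$-integral equals
\[
\frac{\bG(Y'-Y)\,\bG(1-c-Y'+Y)}{\bG(1-c)}=[-1]^{Y'-Y}\,\frac{\bG(Y'-Y)\,\bG(c)}{\bG(c+Y'-Y)}.
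\]
This proves \eqref{V}.

Now let $c=c_0-2\delta$ with $\hgt c_0=1$ and $0<\delta\le\frac14$. Then $|[1+p]^{c-1}|=|1+p|^{-4\delta}$ is at most $2$ for $|1+p|\ge\frac12$, and at most $|1+p|^{-1}$ otherwise. By \eqref{sup} the forms $V_c$ are bounded in the norm $\|\langle Y\rangle^2\phi\|$, uniformly in $\delta$. Dominated convergence gives
\begin{equation}\label{Vlim}
\lim_{\delta\to0}V_{c_0-2\delta}(\phi',\phi)\doteq\bigl\langle\tilde\phi'\big|[1+p]^{c_0-1}\tilde\phi\bigr\rangle .
\end{equation}
The right side is the form of a unitary operator. For $c_0=1$ it is $\langle\phi'|\phi\rangle$. The kernel of $V_c$ depends only on differences, so these conclusions hold for every $\sigma$.

\subsection{Completeness}

Let $\cU$ be $\cK_{r+1}$ or $\cG_r$. For $a,b\in\frac12+\Lambda_\sigma$ and $0\le\delta\le\frac14$ define
\begin{align*}
\cU=\cK_{r+1}:&&q_a(x)&=\prod_i\bG(a+x_i),&\Theta^\delta_{a,b}&=\bG(a-\delta+X-Y)\prod_j\bG(1-b-\delta-y_j),\\
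\cU=\cG_r:&&q_a(x)&=\prod_i\bG(a\pm x_i),&\Theta^\delta_{a,b}&=\prod_j\bG(a-\delta-y_j)\,\bG(1-b-\delta-y_j).
\end{align*}
For $\delta>0$ and test functions $\phi,\phi'$ we have
\begin{equation}\label{key}
\bigl\langle q_{b-\delta}\,\cU\phi'\big|q_{a-\delta}\,\cU\phi\bigr\rangle\doteq V_{a+1-b-2\delta}\bigl(\Theta^\delta_{b,a}\phi',\Theta^\delta_{a,b}\phi\bigr).
\end{equation}
For $\cU=\cK_{r+1}$ the variable $X$ is a parameter on the right side, which is then integrated over $X$.

To prove \eqref{key}, take $\varepsilon<\delta/r$ and integrate over $x$ first. The estimates in Appendix~\ref{app} justify this. For $\cK_{r+1}$ the signs produced by conjugation depend on $x$ only through $X$. At fixed $X$ we apply \eqref{GS} with $N=r+1$ and
\[
z=(y_1',\dots,y_r',\,1-b-\delta),\qquad w=(-y_1,\dots,-y_r,\,a-\delta).
\]
For $\cG_r$ the signs do not depend on $x$. We apply \eqref{GB} with $N=r$ and with these $2r+2$ pairs as parameters. The factors $\bG(y'_j+y'_l)$ and $\bG(-y_j-y_l)$ then cancel the denominators of the two kernels. In both cases the remaining factors are the kernel of $V$ and the two functions $\Theta$.

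The functions $\Theta^\delta_{a,b}$ are holomorphic and polynomially bounded near height $0$, uniformly in $\delta$. They are unimodular for $\delta=0$. By \eqref{Vlim}, as $\delta\to0$ the right side of \eqref{key} tends to $\langle\phi'|U_{a,b}\phi\rangle$ with a unitary operator $U_{a,b}$. Moreover $U_{a,a}$ is multiplication by a unimodular function.

On the left side, $|q_{a-\delta}|$ is uniformly bounded by \eqref{bound}, and it tends to $|q_a|=1$. Taking $a=b$ and $\phi=\phi'$, we see from Fatou's lemma that $\cU\phi$ is square integrable. Dominated convergence then gives
\begin{equation}\label{compress}
\bigl\langle\cU\phi'\big|q_b^*q_a\,\cU\phi\bigr\rangle=\langle\phi'|U_{a,b}\phi\rangle .
\end{equation}
For $a=b$ the left side is a nonnegative form. A nonnegative unimodular function equals $1$, so $U_{a,a}=1$. Thus $\cU$ is an isometry.

\subsection{Orthogonality}

It remains to show that $\cU$ is onto. By \eqref{compress}, the compression of the unitary operator $q_b^*q_a$ to the range of $\cU$ preserves norms. Hence the range is invariant under all the operators $q_b^*q_a$, and this family is closed under taking adjoints.

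The functions $q_b^*q_a$ separate the orbits of the symmetry group of the target space. Indeed, suppose they agree at $x$ and $x'$. Then $q_a(x)=\lambda q_a(x')$ with $\lambda$ independent of $a$. By analytic continuation this holds also for $a+e$. Dividing the two relations we obtain
\[
\prod_i(a+x_i)=\prod_i(a+x_i')\quad\text{for }\cK_{r+1},\qquad
\prod_i(a^2-x_i^2)=\prod_i(a^2-x_i'^2)\quad\text{for }\cG_r .
\]
So $x$ and $x'$ lie in one orbit. By continuity in $a$ and $b$, a countable subfamily already separates the orbits. It therefore generates the Borel sets of the orbit space, and the von Neumann algebra it generates consists of all bounded multiplication operators. The projection onto the range of $\cU$ commutes with this algebra. Hence it is multiplication by the indicator of a measurable set.

For each $x$ the kernel of $\cU$ is a nonzero, symmetric, polynomially bounded function on the contour. So $\cU\phi(x)\neq0$ for some test function $\phi$. The functions $\cU\phi$ are continuous, so countably many of them have no common zero. The measurable set above thus has full measure. Proposition~\ref{pr:unit} is proved.

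\begin{proof}[End of the proof of Theorem~\ref{th:main}]
At unitary values of the parameters, \eqref{gamma} shows that $\beta$ and $\bG(a_k+x)\bG(b_k+x)$ are unimodular at height $0$. For the complementary series the latter function is $\bG(s_k+w)\bG(1-s_k+w)$ with $w=x-\xi_k\in\Lambda_0$. By Lemma~\ref{lem:site} and Proposition~\ref{pr:bulk}, the operators $\cK_k$ and $\cG_n$ in the definition of $\cW$ are applied to test functions. So $\cW$ is a composition of the maps $f_k\mapsto\varphi_k$, the changes of variable $v\to X=v+Y$, unimodular multipliers, and the operators of Proposition~\ref{pr:unit}. Hence $\cW$ is unitary.

Let $B_j$ be a coefficient of $B(u)$ and let $h_j(x)$ be the corresponding coefficient of the eigenvalue. For $f,f'\in\cH^\infty$ the function $h_j^*\cW f'$ is square integrable, because $h_j\cW f'=\cW B_jf'$ is. Also
\[
\langle\cW B_j^\dagger f'|\cW f\rangle=\langle f'|B_jf\rangle=\langle h_j^*\cW f'|\cW f\rangle .
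\]
The vectors $\cW f$ are dense, so $\cW B_j^\dagger f'=h_j^*\cW f'$. This is the second equation in \eqref{eig}.
\end{proof}

\section{Triangular $K$-matrices}\label{sec:tri}

We prove Theorem~\ref{th:tri}. Now \eqref{Kgen} holds with $\kappa_+=0$ and $\kappa_-=\kappa$, without any translation, and we use \eqref{phi} with $[z]$ in place of $[z-\gamma]$. If $\alpha=\gamma=0$ we put $\beta=1$ and replace $c(y)$ by $1$. For $\eta=(\eta_1,\dots,\eta_{n-1})$ define
\[
E[f](\eta,p)=\int_{\hgt y_j=-\varepsilon}\D y\;\mu_n(y)\,[-p]^{-Y}\prod_{l,j}\bG(\eta_l-y_j)\;\beta(y)\,F_n[f](y).
\]
This is \eqref{tilde} with $p$ replaced by $-p$. Translation to $\sigma=0$ changes it only by a unimodular function of $p$. So at unitary parameters $E$ extends to a unitary operator $\cH\to\cH_{n-1}\otimes\mathrm L^2(\CC^\times)$. For fixed $p$ the function $E[f]$ is holomorphic in the parameters and in $\eta$ for $\hgt\eta_l>-\varepsilon$. It grows at most polynomially, with an exponent independent of $f$. Under $\tau_j^{-1}$ its kernel is multiplied by $-p\,\omega_\eta(-y_j)$.

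Put $\sB'(u)=c(-u)\sB(u)+2\gamma\sA(u)P$, where $P$ is the leading coefficient of $\sB(u)$. We have $c(y_j)=c(-u)+2\gamma(u+y_j)$, so Proposition~\ref{pr:bulk} gives on $\cP_0$
\[
\beta F_n[\sB'(u)f]=-\sum_j\ell_j(u;y)\,\tau_j\bigl(\beta F_n[f]\bigr).
\]
By \eqref{shift} and Lagrange interpolation,
\begin{equation}\label{EB}
E[\sB'(u)f]=p\,\omega_\eta(u)\,E[f].
\end{equation}
This extends to $\cP$ by analyticity. As in Proposition~\ref{pr:bulk}, it implies that $E[f]$ is rapidly decreasing in $\eta$ for fixed $p$. If $\alpha=\gamma=0$, then $\sB'=\sB$, and \eqref{EB} together with \eqref{BAB} gives the required formulas.

Let $(\alpha,\gamma)\ne(0,0)$. We need the identity
\begin{equation}\label{bez}
\sum_{j=1}^n\varpi_j(u;y)\,\omega_\eta(-y_j)=\omega_\eta(u)\,\omega_\eta(-u)-\sum_{l=1}^{n-1}\varpi_l(u;\eta)\,\omega_y(-\eta_l).
\end{equation}
To check it, use $2u\,\varpi_j(u;y)=\omega_y(u)\ell_j(-u;y)-\omega_y(-u)\ell_j(u;y)$ and the same formula for $\eta$. Apply Lagrange interpolation on the left and \eqref{lagr} on the right. Both sides become $\bigl(\omega_y(u)\omega_\eta(-u)-\omega_y(-u)\omega_\eta(u)\bigr)/(2u)$.

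The shift $\eta_l\to\eta_l+e$ multiplies the kernel of $E$ by $(-1)^n\omega_y(-\eta_l)$. If $\kappa\ne0$, then $\gamma=0$ and $\sB'=2\ii\alpha\sB$. Hence \eqref{Bdiff}, \eqref{shift}, \eqref{EB} and \eqref{bez} give
\[
E[B(u)f]=\hu\,p(1+\kappa'p)\,(-1)^{n-1}\Bigl(\prod_l(\eta_l^2-u^2)+\lambda\sum_l\varpi_l(u;\eta)\,\tau_l\Bigr)E[f],
\]
where $\lambda=(-1)^{n-1}/(1+\kappa'p)$. This holds on $\cP_0$, and therefore on $\cP$. After multiplication of $E$ by the unimodular function $[\lambda]^{\sum\eta_l}$, the difference operator becomes $\hu\,p(1+\kappa'p)\,\mathsf D_{n-1}(u)$. By Lemma~\ref{lem:G} and Proposition~\ref{pr:unit}, applied for each $p$ with $1+\kappa'p\neq0$, the required unitary operator is
\[
f\longmapsto\cG_{n-1}\bigl([\lambda]^{\sum\eta_l}E[f]\bigr).
\]
In both cases the formulas pass from pure tensors to $\cH^\infty$, because $B(u)$ is continuous on $\cH^\infty$ and multiplication operators are closed. The statement about $\bar B$ follows as at the end of Section~\ref{sec:unit}. \qed

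\section{Necessity of the integrality conditions}\label{sec:nec}

Assume that the operator \eqref{H} has a normal extension $\widehat H$ in a Hilbert space containing $\cH$. For $f\in\cH^\infty$ the projection of $\widehat H^\dagger f$ onto $\cH$ is $H^\dagger f$. Also $\|\widehat H^\dagger f\|=\|Hf\|=\|H^\dagger f\|$, since $H$ and $H^\dagger$ commute on $\cH^\infty$. Therefore $\widehat H^\dagger f=H^\dagger f$. We will show that at large momenta $H$ contains Aharonov--Bohm operators, and that their fluxes must be integers.

\subsection{Holonomy}

For $c\in\CC$ put $\bar c=2-c^*$. The operators
\[
N_c=q(q\partial_q+c),\qquad N_c^\dagger=-\bar q(\bar q\partial_{\bar q}+\bar c)
\]
are formally adjoint on $C_c^\infty(\CC^\times)\subset\mathrm L^2(\CC,\dd^2q)$. Fix a nonzero smooth function $h$ with support in the disc $|w|<\frac12$. For $0\le t\le1$ put $w_t=\mathrm e^{2\pi\ii t}$ and
\[
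\phi_t(q)=q^{-c}\,\bar q^{-\bar c}\,h(q^{-1}-w_t),
\]
with the branches chosen continuously in $t$. Then
\begin{equation}\label{loop}
\partial_t\phi_t=(\dot w_tN_c-\dot w_t^*N_c^\dagger)\phi_t,\qquad \phi_1=\mathrm e^{2\pi\ii(c-\bar c)}\phi_0 .
\end{equation}

\begin{lemma}\label{lem:hol}
Suppose that for every $\delta>0$ there are a number $\lambda\in\CC$ and a continuous linear map $J\colon C_c^\infty(\CC^\times)\to\cH^\infty$ such that $\|J\phi_0\|=\|\phi_0\|$ and
\[
\|\lambda HJ\phi_t-JN_c\phi_t\|+\|\lambda^*H^\dagger J\phi_t-JN_c^\dagger\phi_t\|\le\delta\qquad(0\le t\le1).
\]
Then $2\Re c\in\ZZ$.
\end{lemma}

\begin{proof}
The spectral theorem defines the unitary operators
\[
U_t=\exp\bigl((1-w_t)\lambda\widehat H-(1-w_t^*)\lambda^*\widehat H^\dagger\bigr),\qquad U_0=U_1=1 .
\]
By \eqref{loop} the derivative of $U_tJ\phi_t$ has norm at most $2\pi\delta$. Hence $|\mathrm e^{2\pi\ii(c-\bar c)}-1|\,\|\phi_0\|\le2\pi\delta$ for every $\delta$. Finally, $c-\bar c=2\Re c-2$.
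\end{proof}

\subsection{Large momenta}

At each site we use the momentum representation
\[
f(z)=\int\dd^2p\;\mathrm e^{-pz+\bar p\bar z}\,|p|^{2\hgt s-1}\,\psi(p).
\]
For both series $\|f\|^2$ is a constant multiple of $\int\dd^2p\,|\psi|^2$, and we absorb this constant into $\psi$. Functions $\psi\in C_c^\infty(\CC^\times)$ give smooth vectors. Put $s^0=s-\hgt s$ and $d=s^0+\xi$. Then $2\Re d_k\in\sigma_k+\ZZ$ and $4\Re s^0_k\in\ZZ$. The generators are
\[
S_-=p,\qquad v:=S+\xi=d-\tfrac12-p\partial_p,\qquad S_+=-p\partial_p^2+(2s^0-1)\partial_p+\frac{\mathrm{const}}{p}.
\]
We make three substitutions depending on $R\to\infty$. In each of them $J\phi$ contains a fixed unit vector from $C_c^\infty$ at the sites that are not involved. The symbol $O(1)$ denotes a differential operator whose coefficients and their derivatives stay bounded on compact sets. The substitutions preserve the scalar product locally, so the expansion of $H^\dagger$ is the formal adjoint of the expansion of $H$.

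\emph{Neighbouring sites.} Put $p_j=r-Rq$, $p_{j+1}=Rq$ and $J\phi=R^{-1}\phi(q)\chi(r)$, where $\chi\in C_c^\infty(\CC)$ is a unit vector. Then $\partial_{p_j}=\partial_r$ and $\partial_{p_{j+1}}=\partial_r+R^{-1}\partial_q$. The sums of the generators of the sites $j$ and $j+1$ are $O(1)$. By \eqref{H}, the operator $H+2(v_jv_{j+1}+S_-^{(j)}S_+^{(j+1)})$ is a polynomial in these sums and in the generators of the other sites. Furthermore,
\begin{align*}
v_jv_{j+1}&=-R^2q^2\partial_r^2+Rq\,r\partial_r^2+Rq\,(d_{j+1}-d_j-q\partial_q)\,\partial_r+O(1),\\
S_-^{(j)}S_+^{(j+1)}&=R^2q^2\partial_r^2-Rq\,r\partial_r^2+Rq\,(2q\partial_q+1-2s^0_{j+1})\,\partial_r+O(1).
\end{align*}
Therefore
\[
H=-2R\,N_c\,\partial_r+O(1),\qquad c=1+d_{j+1}-d_j-2s_{j+1}^0 .
\]
Take $\chi(r)=l^{-1}\mathrm e^{r-\bar r}\chi_0(r/l)$ with a fixed unit vector $\chi_0$. For large $l$ both $\|\partial_r\chi-\chi\|$ and $\|\partial_r^\dagger\chi-\chi\|$ are small. Choosing first $l$ and then $R$ large, we satisfy Lemma~\ref{lem:hol} with $\lambda=-1/(2R)$. It gives $\sigma_j=\sigma_{j+1}$.

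\emph{Boundary, $\gamma\ne0$.} Put $P'=P-p_n$. The part of $H$ that involves the site $n$ is
\begin{equation}\label{Hn}
v_n^2-\gamma^2p_n^2-2\ii\alpha p_n-2P'\bigl(S_+^{(n)}+\gamma^2p_n\bigr).
\end{equation}
Put $p_n=Rq$ and $J\phi=R^{-1}\mathrm e^{\pm(\gamma p_n-\gamma^*\bar p_n)}\phi(q)$. The exponential replaces $\partial_{p_n}$ by $\partial_{p_n}\pm\gamma$, which makes the last term of \eqref{Hn} of order $O(1)$. The other terms give
\[
H=\pm2\gamma R\,N_c+O(1),\qquad c=1-d_n\mp\frac{\ii\alpha}{\gamma}.
\]
Since $g-\bar g=2\Re(\ii\alpha/\gamma)$, Lemma~\ref{lem:hol} gives $\sigma_n\pm(g-\bar g)\in\ZZ$ for both signs. Hence $2\sigma_n\in\ZZ$ and $g-\bar g\in\sigma_n+\ZZ$.

\emph{Boundary, $\gamma=0$ and $\alpha\ne0$.} Put $p_n=R^2q^2/(2\ii\alpha)$. Let $J\phi$ be the sum of
\[
|\alpha|\,R^{-2}\,|q|^{-1}\,\mathrm e^{2R(q-\bar q)}\,\phi(q)
\]
over the two values of $q$. The map $q\mapsto q^2$ is injective on the support of each $\phi_t$. So only one term contributes there, and $\|J\phi_t\|=\|\phi_t\|$. Now $v_n=d_n-\frac14-\frac12q\partial_q-Rq$. The operator $S_+^{(n)}$ is $p_n^{-1}$ times a quadratic polynomial in $v_n$, so it is $O(1)$. From \eqref{Hn} we obtain
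\[
H=R\,N_c+O(1),\qquad c=1-2d_n .
\]
Lemma~\ref{lem:hol} gives $2\sigma_n\in\ZZ$.

All the conditions \eqref{I} have been obtained, and Theorem~\ref{th:crit} is proved. \qed

\appendix
\section{Gamma function and Gustafson integrals}\label{app}

For pairs $a$ of class $0$, real $\rho$ and $w\in\Lambda_0$ we have
\begin{equation}\label{gamma}
\bG(a+e)=a\,\bG(a),\qquad\bG(a)\bG(1-a)=[-1]^a,\qquad\bG(\rho+w)^*=[-1]^w\,\bG(\rho-w).
\end{equation}
The shift by $(0,1)$ multiplies $\bG(a)$ by $-\bar a$. The function $\bG(a)$ is holomorphic for $\hgt a>0$, and $1/\bG(a)$ is holomorphic for $\hgt a<1$. Stirling's formula gives
\begin{equation}\label{bound}
|\bG(a)|\le C\langle a\rangle^{2\hgt a-1}
\end{equation}
when $\hgt a$ stays in a compact subset of $(0,\infty)$. For $\hgt a>0$, $\hgt b>0$ and $\hgt(a+b)<1$, the chain relation \cite[Appendix~A]{DKM} is equivalent to the beta integral
\begin{equation}\label{beta}
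\int\frac{\dd^2\zeta}{\pi}\,[\zeta]^{a-1}[1+\zeta]^{-a-b}=\frac{\bG(a)\bG(b)}{\bG(a+b)} .
\end{equation}

In the next three formulas all parameters have positive height, and the sum $h$ of their heights is less than $1$. The first two are the complex Gustafson integrals of Derkachov and Manashov \cite[eqs.~(2.3a), (2.3b)]{DM}, with the denominators written as polynomials. For parameters of class $0$,
\begin{equation}\label{GA}
\int_{\Lambda_0^N}\D x\;\mu_N(x)\,[-1]^{(N+1)X}\prod_{i=1}^N\prod_{m=1}^{N+1}\bG(z_m-x_i)\bG(w_m+x_i)=\frac{\prod_{m,l}\bG(z_m+w_l)}{\bG(Z+W)} .
\end{equation}
For parameters of class $\sigma\in\{0,\frac12\}$,
\begin{equation}\label{GB}
\int_{\Lambda_\sigma^N}\D x\;\nu_N(x)\prod_{i=1}^N\prod_{m=1}^{2N+2}\bG(z_m\pm x_i)=\pm\frac{\prod_{m<l}\bG(z_m+z_l)}{\bG(Z)},
\end{equation}
where the overall sign depends only on $N$ and $\sigma$. By \eqref{bound} and the inequality $\langle z\pm x\rangle^{\lambda}\le\langle z\rangle^{|\lambda|}\langle x\rangle^\lambda$, the two integrands are bounded by a polynomial in the parameters times $\prod\langle x_i\rangle^{2h-4}$ and $\prod\langle x_i\rangle^{4h-6}$, respectively. Both products are integrable.

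The third formula is an absolutely convergent version of a limiting case of \eqref{GA} of the kind used in \cite{M}. We prove it by means of the determinant representation of \cite{DM}.

\begin{lemma}
Let $z_1,\dots,z_N$ and $w_1,\dots,w_N$ be of class $0$, let $X\in\Lambda_0$, and put $f(x)=\prod_m\bG(z_m-x)\bG(w_m+x)$. Then
\begin{equation}\label{GS}
\int\limits_{x_1+\dots+x_N=X}\!\!\D x_2\cdots\D x_N\;\mu_N(x)\prod_{i=1}^Nf(x_i)=[-1]^{(N-1)X}\,\frac{\bG(Z-X)\bG(W+X)}{\bG(Z+W)}\prod_{m,l}\bG(z_m+w_l).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $I(X)$. In the region $\langle x_1\rangle\ge\dots\ge\langle x_N\rangle$ the integrand is bounded by a polynomial in the parameters times $\prod_i\langle x_i\rangle^{2h-2i}$. The factors with $i\ge2$ are integrable, and $\langle X\rangle\le N\langle x_1\rangle$. So the integral converges absolutely and is $O(\langle X\rangle^{2h-2})$. Both sides of \eqref{GS} are holomorphic in the parameters. We may therefore assume that all $z_m$ have the same height and that $z_m-z_l\notin\ZZ$ for $m\ne l$.

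Consider the distribution $\Phi(\zeta)=\int\D x\,f(x)[\zeta]^x$ on $\CC^\times$. Put $\theta=\zeta\partial_\zeta$ and $\zeta_0=(-1)^N$. The shift $x\to x+e$ gives
\[
\prod_m(z_m-\theta)\,\Phi=\zeta\prod_m(w_m+\theta)\,\Phi,
\]
and the antiholomorphic equation holds as well. By ellipticity $\Phi$ is smooth for $\zeta\ne\zeta_0$. Put $\Delta=\det\bigl(\theta^j(-\bar\theta)^l\Phi\bigr)_{j,l=0}^{N-1}$. Liouville's formula for the Wronskian, applied to both equations, gives
\[
\Delta(\zeta)=C\,[\zeta]^Z\,[1-\zeta_0\zeta]^{-Z-W}\qquad(\zeta\ne\zeta_0).
\]
Near $0$ a single-valued solution of both equations has the form $\sum_mr_m[\zeta]^{z_m}u_m(\zeta)\tilde u_m(\bar\zeta)$, where $u_m,\tilde u_m$ are holomorphic and equal to $1$ at $0$. Move the contour in the definition of $\Phi$ just past the poles $x=z_m$. The remaining integral, tested against the dilates of a fixed function in $C_c^\infty(\CC^\times)$, is of smaller order as $\zeta\to0$. Hence $r_m=\prod_{l\neq m}\bG(z_l-z_m)\prod_l\bG(w_l+z_m)$. Using $-a\bar a\,\bG(a)\bG(-a)=[-1]^a$, we obtain
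\[
C=\prod_mr_m\prod_{m<l}(z_m-z_l)(\bar z_l-\bar z_m)=[-1]^{(N-1)Z}\prod_{m,l}\bG(z_m+w_l).
\]

Next, $N!\,\mu_N(x)=\det(x_i^j)\det((-\bar x_i)^l)$. Multiply $f$ by the Mellin transform of a smooth, compactly supported approximate identity on $\CC^\times$. For the modified functions, expansion of the determinants gives $\int\D X\,I(X)[\zeta]^X=\Delta(\zeta)$. Now remove the regularization. The left side converges as a distribution, by dominated convergence. The right side converges locally uniformly for $\zeta\ne\zeta_0$. So the identity holds for the original $f$ away from $\zeta_0$.

By \eqref{beta}, the right side of \eqref{GS} has the same transform $C[\zeta]^Z[1-\zeta_0\zeta]^{-Z-W}$. The difference of the two sides of \eqref{GS} is thus the Mellin transform of a distribution supported at $\zeta_0$. It is therefore $[\zeta_0]^X$ times a polynomial in $X,\bar X$. Both sides tend to $0$ as $X\to\infty$, so this polynomial vanishes.
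\end{proof}

\begin{thebibliography}{ABDV}

\bibitem[ABDV]{ABDV} P. Antonenko, N. Belousov, S. Derkachov, P. Valinevich, \textit{Reflection operator and hypergeometry II: $SL(2,\CC)$ spin chain}, Zap. Nauchn. Sem. POMI \textbf{532} (2024) 47--79, arXiv:2406.19864.

\bibitem[ADV]{ADV} P. Antonenko, S. Derkachov, P. Valinevich, \textit{BC-type open $SL(2,\CC)$ spin chain}, arXiv:2508.04972.

\bibitem[DKM]{DKM} S. E. Derkachov, G. P. Korchemsky, A. N. Manashov, \textit{Noncompact Heisenberg spin magnets from high-energy QCD: I. Baxter Q-operator and separation of variables}, Nucl. Phys. B \textbf{617} (2001) 375--440.

\bibitem[DKoM]{DKoM} S. E. Derkachov, K. K. Kozlowski, A. N. Manashov, \textit{Completeness of SoV representation for $SL(2,\mathbb R)$ spin chains}, SIGMA \textbf{17} (2021) 063.

\bibitem[DM]{DM} S. E. Derkachov, A. N. Manashov, \textit{On complex gamma-function integrals}, SIGMA \textbf{16} (2020) 003, arXiv:1908.01530.

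\bibitem[DMV]{DMV} S. E. Derkachov, A. N. Manashov, P. A. Valinevich, \textit{$SL(2,\CC)$ Gustafson integrals}, SIGMA \textbf{14} (2018) 030, arXiv:1711.07822.

\bibitem[GGV]{GGV} I. M. Gelfand, M. I. Graev, N. Ya. Vilenkin, \textit{Generalized functions. Vol. 5. Integral geometry and representation theory}, Academic Press (1966).

\bibitem[IS]{IS} N. Z. Iorgov, V. N. Shadura, \textit{Wave functions of the Toda chain with boundary interaction}, Theor. Math. Phys. \textbf{142} (2005) 289--305.

\bibitem[KA]{KA} I. Kotikov, P. Antonenko, \textit{Baxter $\mathbb Q$-operator and separation of variables for BC-type open $SL(2,\CC)$ spin chain}, arXiv:2611.16105.

\bibitem[KL]{KL} S. Kharchev, D. Lebedev, \textit{Eigenfunctions of $GL(N,\mathbb R)$ Toda chain: the Mellin--Barnes representation}, JETP Lett. \textbf{71} (2000) 235--238.

\bibitem[M]{M} A. N. Manashov, \textit{Unitarity of the SoV transform for $SL(2,\CC)$ spin chains}, SIGMA \textbf{19} (2023) 086, arXiv:2303.11461.

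\bibitem[MN]{MN} V. F. Molchanov, Yu. A. Neretin, \textit{A pair of commuting hypergeometric operators on the complex plane and bispectrality}, J. Spectr. Theory \textbf{11} (2021) 509--586, arXiv:1812.06766.

\bibitem[N]{Ne} E. Nelson, \textit{Analytic vectors}, Ann. of Math. \textbf{70} (1959) 572--615.

\bibitem[R]{R} H. Reeh, \textit{A remark concerning canonical commutation relations}, J. Math. Phys. \textbf{29} (1988) 1535--1536.

\bibitem[S]{S} E. K. Sklyanin, \textit{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375--2389.

\end{thebibliography}
\end{document}
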